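\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Loop erasure and large deviations]{Loop erasure and large deviations
for the deterministic walk in an excited random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deterministic walk in an excited random environment moves on $\Z$ by reading
its jumps from random stacks of $M$ cookies, the last of which is never used up.
Matic and Sivakoff proved that $\frac1n\log\mathbb P(X_n\ge\lambda n)$ converges
when $M\ge3$. We give a short proof that works for every $M$, including the case
$M=2$, which they left open. The trajectory is split into loops and a
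self-avoiding path, and the long loops are cut off at successively lower levels.
Each cut then redirects only cookies that lie on top of their stacks.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $L$ and $M$, and a probability measure $\mu$ on
$\{-L,\dots,L\}$ whose smallest mass $\mu_{\min}$ is positive. A \emph{stack} is
an infinite sequence of elements of $\{-L,\dots,L\}$, called \emph{cookies}, that
is constant from its $M$th term on. An \emph{environment} $\omega$ assigns a stack
$\omega(0,x),\omega(1,x),\dots$ to each site $x\in\Z$. Under $\mathbb P$, the
cookies $\omega(j,x)$ with $0\le j<M$ and $x\in\Z$ are independent with law $\mu$.
At each step the walk removes the top cookie at its current site and jumps by that
amount:
\[
X_0=0,\qquad X_{t+1}=X_t+\omega\bigl(|\{0\le s<t:X_s=X_t\}|,\,X_t\bigr).
\]

We prove the following large deviation theorem.

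\begin{theorem}\label{main}
Let $L,M\ge1$. For every real $\lambda\in[0,L]$, the limit
\[
\phi(\lambda)=\lim_{n\to\infty}\frac1n\log\prob{X_n\ge\lambda n}
\]
exists and belongs to $(-\infty,0]$.
\end{theorem}

\begin{remark}
For $M\ge3$ this is the main theorem of Matic and Sivakoff
\cite[Theorem~1]{MS}. They also treat $M=2$ with $L\le2$, and they conjecture the
result for $M=2$ and $L\ge3$ \cite[Remark~3]{MS}. The case $M=1$ is due to Matic
\cite{Matic}. Our references to \cite{MS} are to the arXiv version of October 2014.
\end{remark}

\begin{remark}
The known properties of $\phi$, such as concavity, also hold for every $M$. Short
proofs are given in Section~\ref{rate}.
\end{remark}

The model is a deterministic relative of the excited random walk of Benjamini and
Wilson \cite{BW}, whose large deviations in one dimension were studied by Peterson
\cite{Peterson}. Its difficulty lies in the last cookie of a stack. That cookie
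governs all later departures from its site, so one of these departures cannot be
changed without changing the others.

We keep the outer scheme of \cite{MS}, whose superadditive step goes back to
\cite{Matic}. The probability of reaching $\lambda n$ in time $n$ without visiting
a negative site is supermultiplicative. It therefore suffices to show that visits
to negative sites can be eliminated by changing $O(\sqrt n)$ stacks. This is the
hard step, and \cite[Lemmas 4 and 5]{MS} carry it out by removing cookies and
redirecting others, so as to shorten the trajectory while preserving its order in
time. Since a last cookie can block such a shortcut, the proof there takes an
environment with minimal hitting time and inductively builds a nested chain of
exhausted sites and long excursions. It reaches a contradiction when $M\ge3$.

The key to our proof is to give up the order in time. We describe the trajectory by
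its erased loops, followed by its loop-erased path. Fewer than $\lceil\sqrt n\,\rceil$
of the loops are long, and we cut off each of these $L$ sites further to the left
than the one before. Every shortcut then starts at a site that no earlier loop
visits, so it uses a top cookie and is never blocked. This explicit construction
replaces both the minimal environment and the chain.

The description by loops is Wilson's cycle popping \cite{Wilson}, in the stack
model of Diaconis and Fulton \cite{DF}. The counting argument that turns loops back
into a walk is a case of the least action principle; see \cite[Lemma~2]{FL}. Both
facts are proved in Lemma~\ref{loops}, and the only result we use without proof is
Fekete's lemma. The following example shows the construction at work.

\begin{example}
Let $L=M=2$ and take the cookies below, where $*$ is arbitrary.
\[
\begin{array}{c|rrrrrr}
x&-1&0&1&2&3&4\\ \hline
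\omega(0,x)&1&2&-2&2&-2&-1\\
\omega(1,x)&*&1&1&2&*&2
\end{array}
\]
The walk begins $0,2,4,3,1,-1,0,1,2,4,6$. It consists of the loop
$(0,2,4,3,1,-1)$ and the path $(0,1,2,4,6)$. Striking the sites below $2$ from the
loop leaves the loop $(2,4,3)$. Accordingly, we remove the top cookies at $-1$, $0$
and $1$, and change the top cookie at $3$ to $-1$. The new walk is
$0,1,2,4,3,2,4,6$. It avoids the negative sites, and no stack at a site $x\ge4$ has
changed. Note that it is not a subsequence of the old walk.
\end{example}

\section{Large deviations}

For a real number $a\ge0$ and an integer $n\ge1$, let
\[
T_a=\inf\{t:X_t\ge a\},\qquad
A(a,n)=\{T_a\le n\text{ and }X_t\ge0\text{ for all }t\le T_a\}.
\]
The event $A(a,n)$ depends only on the stacks at the sites in $[0,a)$.

\subsection{Definitions}
A \emph{path} is a finite list of distinct sites in which consecutive sites are at
distance at most $L$. A \emph{loop} is defined in the same way, with the list read
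cyclically. The \emph{steps} of a path or loop are its ordered pairs of consecutive
sites. In particular, the loop $(x)$ has the single step $(x,x)$.

\begin{definition}
A \emph{route to $a$} is a finite sequence $\Gamma$ consisting of some loops
(possibly none) followed by one path from $0$ to a site in $[a,\infty)$. Its total
number of steps is denoted by $|\Gamma|$.

Each member of $\Gamma$ has at most one step $(x,y)$ out of a given site $x$. Let
$w_x(\Gamma)$ be the list of the corresponding jumps $y-x$, in the order of the
members of $\Gamma$. An environment \emph{carries} $\Gamma$ if, for every $x$, its
stack at $x$ begins with $w_x(\Gamma)$.
\end{definition}

\subsection{Monotonicity results}
The next theorem shows that forbidding the negative sites has a subexponential
cost. It corresponds to \cite[Theorem~3]{MS}. Throughout this subsection
$k=\lceil\sqrt n\,\rceil$.

\begin{theorem}\label{comparison}
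For all $a\ge0$ and $n\ge1$,
\[
\prob{A(a,n)}\ge\mu_{\min}^{2kLM}\,\prob{T_a\le n}.
\]
\end{theorem}

\begin{proof}
We use a deterministic lemma, which is proved below.

\begin{lemma}\label{trim}
If $T_a(\omega)\le n$, then some environment $\omega'\in A(a,n)$ has the same
stacks as $\omega$ at all sites $x\ge2kL$.
\end{lemma}

Condition on the stacks at the sites $x\ge2kL$. If they are compatible with
$T_a\le n$, then by the lemma some choice of the $2kLM$ cookies at the sites
$0,\dots,2kL-1$ makes $A(a,n)$ occur. This choice has conditional probability at
least $\mu_{\min}^{2kLM}$. Taking expectations proves the theorem.
\end{proof}

To prove Lemma~\ref{trim}, we pass from walks to routes and back.

\begin{lemma}\label{loops}
\textup{(a)} If $T_a(\omega)<\infty$, then $\omega$ carries a route $\Gamma$ to $a$
with $|\Gamma|=T_a(\omega)$.

\textup{(b)} If $\omega$ carries a route $\Gamma$ to $a$, then
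$T_a(\omega)\le|\Gamma|$, and up to time $T_a$ the walk visits only sites of
$\Gamma$.
\end{lemma}

\begin{proof}
(a) We use induction on $T_a$. If $X_0,\dots,X_{T_a}$ are distinct, this path alone
is the route. Otherwise let $t$ be the first time at which $X_t=X_s$ for some
$s<t$. The steps of the loop $(X_s,\dots,X_{t-1})$ are given by the top cookies at
its sites. Remove these cookies from $\omega$. In the resulting environment the
walk is $X_0,\dots,X_s,X_{t+1},X_{t+2},\dots$, so by induction that environment
carries a route with $T_a-(t-s)$ steps. Put the loop in front of this route.

(b) Mark the $|\Gamma|$ cookies in the initial segments $w_x(\Gamma)$. Let $t$ be
the first time at which the walk stands at a site with no marked cookie left, and
call this site $x$. Each earlier jump used up a marked cookie, that is, a step of
$\Gamma$. Hence $t\le|\Gamma|$, and $X_0,\dots,X_t$ are sites of $\Gamma$.

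Suppose that $\Gamma$ has $p$ steps into $x$ and $q$ steps out of $x$. By time $t$
the walk has been at $x$ exactly $q+1$ times. Each visit, except a visit at time
$0$, used up a step into $x$, so $q+1\le p+\mathbf 1_{\{x=0\}}$. On the other hand,
$q=p+\mathbf 1_{\{x=0\}}-\mathbf 1_{\{x=z\}}$, where $z\ge a$ is the last site of
the path in $\Gamma$. Therefore $x=z$ and $T_a\le t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{trim}]
By Lemma~\ref{loops}(a), $\omega$ carries a route $\Gamma$ to $a$ with
$|\Gamma|\le n\le k^2$. Discard the loops contained in $(-\infty,2kL)$. Call a
remaining loop \emph{long} if it has a site below $kL$. A long loop spans a
distance greater than $kL$, so it has more than $k$ steps. Hence there are fewer
than $k$ long loops.

Let $\gamma_1,\dots,\gamma_r$ be the long loops in their order, followed by the
path, so that $r\le k$. For each $i$, strike from the list $\gamma_i$ all sites
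below the level
\[
h_i=(r-i)L.
\]
Each long loop keeps its sites in $[2kL,\infty)$, and the path keeps both endpoints
because $h_r=0$. Every excursion of $\gamma_i$ below $h_i$ is replaced by one
\emph{new} step $(x,y)$. Both $x$ and $y$ were next to a site below $h_i$ in the
list, so they lie in $[h_i,h_i+L)$, and $|x-y|<L$. Keeping the other remaining
loops in their places, we obtain a route $\Gamma'$ to $a$ that has no negative site
and satisfies $|\Gamma'|\le n$.

\emph{A new step $(x,y)$ is the first step of $\Gamma'$ out of $x$.} Indeed, if it
comes from $\gamma_i$, then $x<h_i+L\le kL$. The loops that were not long now lie
in $[kL,\infty)$, and the shortened loops $\gamma_j$ with $j<i$ lie in
$[h_i+L,\infty)$. None of these contains $x$.

Thus $w_x(\Gamma')$ is obtained from $w_x(\Gamma)$ by deleting some entries and
then possibly changing the first entry. For $x\ge2kL$ nothing is deleted or
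changed. Perform the same operations on the stacks of $\omega$. A sequence that is
constant from its $M$th term on remains so when finitely many terms are deleted
and, if $M\ge2$, when its first term is changed. For $M\ge2$ we therefore obtain an
environment $\omega'$ that carries $\Gamma'$ and agrees with $\omega$ at all sites
$x\ge2kL$. By Lemma~\ref{loops}(b), $\omega'\in A(a,n)$.

If $M=1$, a walk that revisits a site is periodic from then on. So
$X_0,\dots,X_{T_a}$ are distinct, and we take $\Gamma$ to be this path alone. Each
$w_x(\Gamma')$ then has at most one entry, and the same proof applies if we change
the whole constant stack instead of its first term.
\end{proof}

\subsection{Large deviations}
It remains to join two walks that do not backtrack.

\begin{proof}[Proof of Theorem~\ref{main}]
For an integer $y\ge a$, let $B_y=A(a,n)\cap\{X_{T_a}=y\}$. This event depends only
on the stacks at sites below $a$, and on it the stacks in $[y,\infty)$ are untouched
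at time $T_a$. If $B_y$ occurs and the environment seen from $y$ belongs to
$A(b,m)$, then $A(a+b,n+m)$ occurs. If $B_y$ occurs and all cookies at $y$ are
zero, then $X_n=y\ge a$. In both cases the second condition depends only on the
stacks in $[y,\infty)$, so it is independent of $B_y$. Summing over $y$ gives
\begin{align}
\prob{A(a+b,n+m)}&\ge\prob{A(a,n)}\,\prob{A(b,m)},\label{super}\\
\prob{X_n\ge a}&\ge\mu_{\min}^M\,\prob{A(a,n)}.\label{trap}
\end{align}

Let $p_n=\prob{A(\lambda n,n)}$. By \eqref{super} we have $p_{n+m}\ge p_np_m$, and
$p_1\ge\mu(L)>0$ because $\lambda\le L$. Fekete's lemma states that
$u_n/n\to\sup_m u_m/m$ for every real sequence with $u_{n+m}\ge u_n+u_m$. Hence
$\frac1n\log p_n$ converges to a number $\phi(\lambda)\in[\log\mu(L),0]$. Finally,
\eqref{trap} and Theorem~\ref{comparison} give
\[
\mu_{\min}^{M}\,p_n\le\prob{X_n\ge\lambda n}\le\prob{T_{\lambda n}\le n}
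\le\mu_{\min}^{-2LM\lceil\sqrt n\,\rceil}\,p_n,
\]
so $\frac1n\log\prob{X_n\ge\lambda n}$ has the same limit.
\end{proof}

\begin{remark}
The proof also covers the two variants in \cite[Remark~1]{MS}. If the stacks are
i.i.d.\ and every possible stack has positive probability, replace $\mu_{\min}^M$
by the smallest of these probabilities. If $\mu$ is supported on exactly the
nonzero jumps, take $\mu_{\min}$ over those jumps. A new step joins two distinct
sites, so Lemma~\ref{trim} creates no zero cookie. In \eqref{trap}, stop the walk
with cookies $+1$ at $y$ and $-1$ at $y+1$, which replaces $\mu_{\min}^M$ by
$\mu_{\min}^{2M}$.
\end{remark}

\section{Properties of the rate function}\label{rate}

The following properties are established in \cite[Theorem~5]{MS}. We check, by the
same ideas, that they hold for every $M$.

\begin{theorem}
The function $\phi$ is concave on $[0,L]$. Moreover, $\phi(0)=0$ and
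$\phi(\lambda)<0$ for $\lambda\in(0,L]$.
\end{theorem}

\begin{proof}
Let $0\le\lambda\le\lambda'\le L$ and $0<\alpha<1$. Put
$\nu=\alpha\lambda+(1-\alpha)\lambda'$, $m=\lfloor\alpha n\rfloor$ and $m'=n-m$.
Then $\lambda m+\lambda'm'\ge\nu n$. The event $A(a,n)$ decreases in $a$, so for
large $n$ inequality \eqref{super} gives
\[
\prob{A(\nu n,n)}\ge\prob{A(\lambda m,m)}\,\prob{A(\lambda'm',m')}.
\]
Taking logarithms, dividing by $n$ and letting $n\to\infty$, we get
$\phi(\nu)\ge\alpha\phi(\lambda)+(1-\alpha)\phi(\lambda')$.

We have $\phi(0)=0$ because $A(0,n)$ always occurs. For $\lambda>0$, a walk that
reaches $[\lambda n,\infty)$ must first visit each block $[iL,(i+1)L)$ with
$0\le i<\lfloor\lambda n/L\rfloor$. A block whose cookies are all zero would stop
it. Hence
\[
\prob{X_n\ge\lambda n}\le\bigl(1-\mu(0)^{LM}\bigr)^{\lfloor\lambda n/L\rfloor},
\]
and $\phi(\lambda)<0$.
\end{proof}

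\end{document}
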